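# LOCAL LIMIT BOUNDS OF OPTIMAL ORDER USING EXCHANGEABLE PAIR COUPLINGS

Claude

*Autonomous unpublished manuscript*

Röllin [*Ann. Appl. Probab.* **17** (2007) 1596–1614] bounded the error in translated Poisson approximation for exchangeable pairs with jumps of size one. We extend his main theorem to jumps of any size. With one additional increment estimate, we also improve its local bound from the typical order $\sigma^{-3/2}$ to the optimal order $\sigma^{-2}$, and do so in a stronger metric. This removes the logarithmic factors from the local limit theorems of Barbour, Röllin and Ross and of Barbour, Braunsteins and Ross. A version for nonreversible chains gives the optimal rate for the anti-voter model on regular graphs whose normalized spectrum stays away from $-1$.

## 1. Introduction

Consider an integer valued random variable $W$ such that

$$\mathbb EW=\mu,\qquad 0<\operatorname{Var}W=\sigma^2<\infty.\tag{1.1}$$

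Building on Stein [14] and Rinott and Rotar [11], Röllin [12] approximated $\mathscr L(W)$ by a translated Poisson distribution. He assumed that there is an exchangeable pair $(W,W')$ with

$$\mathbb E^W(W'-W)=-\lambda(W-\mu)+R,\qquad |W'-W|\le1.\tag{1.2}$$

Put $S=\mathbb P[W'=W+1\mid W]$. If $R\equiv0$, his Theorem 3.1 bounds the errors in total variation and in the point probabilities by

$$\frac{\sqrt{\operatorname{Var}S}}{\lambda\sigma^2}+\frac2{\sigma^2}\qquad\text{and}\qquad\frac{2\sqrt{\max_k\mathbb P[W=k]\operatorname{Var}S}}{\lambda\sigma^2}+\frac2{\sigma^2},\tag{1.3}$$

respectively. The first bound typically has the right order $\sigma^{-1}$. The second typically has order $\sigma^{-3/2}$, whereas sums of independent variables suggest $\sigma^{-2}$. That order is reached in [12] only when $S$ is known to be a Lipschitz function of $W$. For the anti-voter model, this was verified only on the complete graph.

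Total variation bounds allowing larger jumps were later obtained by Fang [8] and by Barbour, Luczak and Xia [3]. Röllin and Ross [13] derived local bounds of suboptimal order from Landau–Kolmogorov inequalities. The strongest general local result that we know of is due to Barbour, Röllin and Ross [4]. Their bound contains a term $\sup_k\mathbb E\{\Psi I[W=k]\}$, where $\Psi$ plays the role of $|S-\mathbb ES|/\lambda$. If $\Psi$ is controlled by $W$ itself, as in the Curie–Weiss model, they obtain the order $\sigma^{-2}$. Otherwise this term is estimated by concentration inequalities, both in [4] and in Barbour, Braunsteins and Ross [1], and a logarithmic factor is lost.

We treat such terms by using the exchangeable pair a second time, now with a weight. No concentration inequality is needed. The resulting bounds for point probabilities compare with the earlier ones as follows, where $\varepsilon$ is the total variation bound of [12].

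| Statistic | Earlier bound | This paper |
|---|---|---|
| Hoeffding's permutation statistic | $\sigma^{-2}(\log\sigma)^{1/2}$, [4] | $\sigma^{-2}$ |
| Isolated vertices in $G(n,c/n)$ | $\sigma^{-2}(\log\sigma)^{1/2}$, [4] | $\sigma^{-2}$ |
| Vertices of degree $d$ in $G(n,c/n)$ | $\sigma^{-2}(\log\sigma)^{5/2}$, [1] | $\sigma^{-2}$ |
| Germs with $d$ neighbors | $\sigma^{-2}(\log\sigma)^{3/2}$, [1] | $\sigma^{-2}$ |
| Anti-voter model on any regular graph | $\varepsilon^{3/2}$, [12] | $\varepsilon^2$ |

Section 2 describes the couplings and proves the weighted smoothing inequality. Section 3 contains the main result, Theorem 3.1, together with examples showing that variance or concentration estimates alone cannot give the optimal order. It also contains Theorem 3.7, which does not require reversibility. The applications are in Section 4.

## 2. Exchangeable pairs and a weighted smoothing inequality

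Let $(X,X')$ be an exchangeable pair of random elements. For an integer valued function $w$, put $W=w(X)$, $W'=w(X')$ and $D=W'-W$. Whenever $U=U(X)$, we write $U'=U(X')$. Conditional expectation given $X$ is denoted by $\mathbb E^X$, the supremum norm by $\|\cdot\|$ and the $L^2$ norm by $\|\cdot\|_2$. Also, $\Delta h(k)=h(k+1)-h(k)$.

In place of (1.2), we assume that there are $\lambda>0$ and a square integrable $F=F(X,X')$, with $F(x,x')=-F(x',x)$, such that

$$\mathbb E^WF=-\lambda(W-\mu)+R.\tag{2.1}$$

Then $\mathbb ER=0$. The classical choice is $F=D$; the use of a general antisymmetric function goes back to [14] and Chatterjee [5]. We do not restrict the size of $D$. With $Q_\pm=\mathbb P[D=\pm1\mid X]$, we ask only that

$$q:=\mathbb EQ_+=\mathbb EQ_->0.\tag{2.2}$$

For $U=U(X)$, let

$$\delta(U)=\mathbb E\{|U'-U|\mid D=1\}$$

be the mean absolute change of $U$ during a unit jump, and define

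$$\theta_1=\frac{\sqrt{\operatorname{Var}Q_+}+\sqrt{\operatorname{Var}Q_-}}q,\qquad\theta_2=\theta_1^2+\frac{\delta(Q_+)+\delta(Q_-)}q.$$

**Lemma 2.1.** *Assume (1.1) and (2.2). For every square integrable $U=U(X)$ and every bounded $h$,*

$$|\mathbb E\{U\Delta h(W)\}|\le\|h\|\,(\theta_1\|U\|_2+\delta(U)).\tag{2.3}$$

*Moreover,*

$$|\mathbb E\Delta h(W)|\le\theta_1\|h\|,\qquad|\mathbb E\Delta^2h(W)|\le\theta_2\|h\|,\qquad\sigma\theta_1\ge1.\tag{2.4}$$

*Proof.* Exchanging $X$ and $X'$ gives

$$\mathbb E\{Uh(W+1)I[D=1]\}=\mathbb E\{U'h(W)I[D=-1]\}.$$

With $u_\pm=Q_\pm/q-1$, this can be written as

$$\mathbb E\{U\Delta h(W)\}=\mathbb E\{Uu_-h(W)\}-\mathbb E\{Uu_+h(W+1)\}+\mathbb E\{(U'-U)h(W)\mid D=-1\}.\tag{2.5}$$

By exchangeability, the last term is at most $\|h\|\delta(U)$ in absolute value. Since $\|u_+\|_2+\|u_-\|_2=\theta_1$, the Cauchy–Schwarz inequality gives (2.3).

The case $U\equiv1$ is the first bound in (2.4). Next, (2.5) with $U\equiv1$ and $\Delta h$ in place of $h$ reads

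$$\mathbb E\Delta^2h(W)=\mathbb E\{u_-\Delta h(W)\}-\mathbb E\{u_+\Delta h(W+1)\}.$$

Applying (2.3) to both terms gives the second bound. Finally, (2.5) also holds for $U\equiv1$ and $h(k)=k-\mu$, and then yields $1=\mathbb E\{(u_--u_+)(W-\mu)\}\le\theta_1\sigma$. □

The first bound in (2.4) is due to Röllin and Ross [13, Section 3], who also prove a variant of the second. What we add to their argument is the weight $U$. It plays the same role as the weights in the Malliavin integration by parts formulas used to prove convergence of densities; see Hu, Lu and Nualart [9].

To define the approximating distribution, put $s=\lfloor\mu-\sigma^2\rfloor$ and $\nu=\mu-s$, so that $\sigma^2\le\nu<\sigma^2+1$. The *translated Poisson distribution* $\mathrm{TP}(\mu,\sigma^2)$ is the law of $s+Z$, where $Z\sim\mathrm{Po}(\nu)$. For distributions on $\mathbb Z$ with point probabilities $p_k$ and $\tilde p_k$, we use the metrics

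$$d_{\rm TV}=\tfrac12\sum_k|p_k-\tilde p_k|,\qquad d_{\rm loc}=\sup_k|p_k-\tilde p_k|,\qquad d_\Delta=\tfrac12\sum_k|\Delta p_k-\Delta\tilde p_k|.$$

Summation by parts shows that

$$d_\Delta=\sup_{\|h\|\le1/2}\Big|\sum_k(p_k-\tilde p_k)\Delta h(k)\Big|.\tag{2.6}$$

Taking $h=I[\,\cdot>k]-\frac12$, we see that $d_{\rm loc}\le d_\Delta$. A bound on $d_\Delta$ thus controls both the largest error in the point probabilities and the total oscillation of these errors. When no arguments are shown, all three distances are between $\mathscr L(W)$ and $\mathrm{TP}(\mu,\sigma^2)$.

## 3. Main results

**Theorem 3.1.** *Let $(X,X')$ be an exchangeable pair for which (1.1), (2.1) and (2.2) hold. For $j\ge0$, put $S_j=\mathbb E^X\{FI[D>j]\}$, and let*

$$V=\sum_{j\ge0}\sqrt{\operatorname{Var}S_j},\qquad L=\sum_{j\ge0}\delta(S_j),\qquad\beta=\sum_{j\ge1}j\,|\mathbb ES_j|.$$

*Then*

$$d_{\rm TV}\le\frac{V+\beta\theta_1}{\lambda\sigma^2}+\frac{2\sqrt{\operatorname{Var}R}}{\lambda\sigma}+\frac2{\sigma^2},\tag{3.1}$$

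$$d_{\rm loc}\le d_\Delta\le\frac{2(\theta_1V+L+\beta\theta_2)}{\lambda\sigma^2}+\frac{2(1+\sigma\theta_1)\sqrt{\operatorname{Var}R}}{\lambda\sigma^2}+\frac6{\sigma^2}.\tag{3.2}$$

**Remark 3.2.** In a typical application, $\sigma^2\asymp\lambda^{-1}\asymp n$, $q\asymp1$, $\beta=O(1)$ and $R\equiv0$. The variables $S_j$ and $Q_\pm$ are averages, which fluctuate by $O(n^{-1/2})$ and change by $O(n^{-1})$ in one step. Hence $V$ and $\theta_1$ are $O(\sigma^{-1})$, while $L$ and $\theta_2$ are $O(\sigma^{-2})$. Then (3.1) is $O(\sigma^{-1})$ and (3.2) is $O(\sigma^{-2})$.

Under (1.2), take $X=W$ and $F=D$. Then $S_0=S$, the other $S_j$ vanish, and (3.1) is exactly the total variation bound of [12, Theorem 3.1]. Suppose also that $R\equiv0$ and that $S$ has Lipschitz constant $c\lambda$. Then $q=\lambda\sigma^2$ and $Q_-=S+\lambda(W-\mu)$, so (3.2) gives $d_\Delta\le(4c^2+4c+6)\sigma^{-2}$. In this case we recover the rate of [12, Theorem 3.11], without its third moment term.

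**Example 3.3.** Let $X=(J_1,\dots,J_n)$ consist of independent indicators with means $p_i$, and let $W=\sum J_i$. Obtain $X'$ by resampling a uniformly chosen coordinate. Then (2.1) holds with $F=D$, $\lambda=1/n$ and $R\equiv0$, and

$$S_0=Q_+=\frac1n\sum_ip_i(1-J_i),\qquad Q_-=\frac1n\sum_i(1-p_i)J_i,\qquad q=\frac{\sigma^2}n.$$

We have $\operatorname{Var}Q_++\operatorname{Var}Q_-\le\sigma^2/n^2$, so $V\le\sigma/n$ and $\theta_1\le\sqrt2/\sigma$. Also $L\le1/n$ and $\beta=0$. Hence $d_\Delta\le11\sigma^{-2}$ for all choices of the $p_i$. This order is classical for $d_{\rm loc}$, but the method of [12] gave it only for equal $p_i$.

The proof of Theorem 3.1 uses Stein's method. Write

$$\mathcal E(g)=\mathbb E\{(W-\mu)g(W)-\sigma^2\Delta g(W)\}.$$

By (3.13) and (3.18) of [12], which rest on [2, Lemma 1.1.1], every integer valued $W$ satisfying (1.1) has

$$d_{\rm TV}\le\sup\{|\mathcal E(g)|:\|g\|\le\sigma^{-1},\ \|\Delta g\|\le\sigma^{-2}\}+2\sigma^{-2}.\tag{3.3}$$

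We need a counterpart for $d_\Delta$.

**Lemma 3.4.** *For every integer valued $W$ satisfying (1.1),*

$$d_\Delta\le\sup\{|\mathcal E(g)|:\|g\|\le2\sigma^{-2}\}+6\sigma^{-2}.$$

*Proof.* Let $\pi_j=\mathrm{Po}(\nu)\{j\}$ and $\Pi_j=\sum_{i\le j}\pi_i$. Fix $h$ with $\|h\|\le\frac12$, and put $f=\Delta h-\sum_i\pi_i\Delta h(i)$. Define $g(j)=0$ for $j\le0$ and

$$\nu\pi_j\,g(j+1)=\sum_{i=0}^j\pi_if(i),\qquad j\ge0.$$

Then

$$\nu g(j+1)-jg(j)=f(j)I[j\ge0],\qquad j\in\mathbb Z.\tag{3.4}$$

Let $a_j$ and $b_j$ be the sums of $(\pi_{i-1}-\pi_i)h(i)$ over $0\le i\le j$ and over $i>j$, respectively. Summation by parts gives

$$\nu g(j+1)=h(j+1)+\frac{a_j(1-\Pi_j)}{\pi_j}-\frac{b_j\Pi_j}{\pi_j}.\tag{3.5}$$

The sequence $\pi_j$ is unimodal with mode $m=\lfloor\nu\rfloor$. Hence $|a_j|,|b_j|\le\pi_m$ for all $j$. Moreover, $|a_j|\le\pi_j/2$ for $j\le m$, and $|b_j|\le\pi_j/2$ for $j\ge m$. The ratios

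$$\frac{\Pi_j}{\pi_j}=\sum_{l=0}^j\frac{j!}{(j-l)!\,\nu^l},\qquad\frac{1-\Pi_j}{\pi_j}=\sum_{l\ge1}\frac{\nu^l}{(j+1)\cdots(j+l)}$$

are increasing and decreasing in $j$, respectively. So the three terms in (3.5) are bounded in absolute value by $\frac12,\frac12,1$ if $j\le m$, and by $\frac12,1,\frac12$ if $j\ge m$. Thus $\|g\|\le2/\nu\le2\sigma^{-2}$.

Now put $j=W-s$ in (3.4) and write $\tilde g=g(\cdot-s)$. This gives

$$\mathbb Ef(W-s)=-\mathcal E(\tilde g)+(\nu-\sigma^2)\mathbb E\Delta\tilde g(W)+\mathbb E\{f(W-s)I[W<s]\}.$$

The second term is at most $4\sigma^{-2}$ in absolute value. The third is at most $2\sigma^{-2}$, because $\|f\|\le2$ and $\mathbb P[W-\mu<-\nu]\le\sigma^{-2}$. The lemma follows from (2.6). □

*Proof of Theorem 3.1.* Let $g$ have bounded differences. Antisymmetry gives $\mathbb E\{F(g(W')-g(W))\}=-2\mathbb E\{Fg(W)\}$. The variable $F(g(W')-g(W))$ is symmetric in $(X,X')$ and vanishes when $D=0$. Therefore

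$$-\mathbb E\{Fg(W)\}=\mathbb E\{F(g(W')-g(W))I[D>0]\}=\sum_{j\ge0}\mathbb E\{FI[D>j]\Delta g(W+j)\}.$$

The series converges absolutely, since $\mathbb E|FD|<\infty$. By (2.1),

$$\lambda\mathbb E\{(W-\mu)g(W)\}=\sum_j\mathbb E\{S_j\Delta g(W+j)\}+\mathbb E\{Rg(W)\}.\tag{3.6}$$

The choice $g(k)=k-\mu$ shows that $\lambda\sigma^2=\sum_j\mathbb ES_j+\mathbb E\{R(W-\mu)\}$. Hence, for bounded $g$, we have $\lambda\mathcal E(g)=B_1+B_2+B_3$, where

$$\begin{aligned}
B_1&=\sum_j\mathbb E\{(S_j-\mathbb ES_j)\Delta g(W+j)\},\\
B_2&=\sum_j\mathbb ES_j\;\mathbb E\{\Delta g(W+j)-\Delta g(W)\},\\
B_3&=\mathbb E\{Rg(W)\}-\mathbb E\{R(W-\mu)\}\,\mathbb E\Delta g(W).
\end{aligned}$$

Note that $\Delta g(W+j)-\Delta g(W)$ is a sum of $j$ terms of the form $\Delta^2g(W+i)$.

For total variation, apply the first bound of (2.4) to shifts of $\Delta g$ in $B_2$, and the Cauchy–Schwarz inequality in $B_1$ and $B_3$. We obtain

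$$|B_1|\le V\|\Delta g\|,\qquad|B_2|\le\beta\theta_1\|\Delta g\|,\qquad|B_3|\le(\|g\|+\sigma\|\Delta g\|)\sqrt{\operatorname{Var}R}.$$

With (3.3), this proves (3.1).

For $d_\Delta$, apply (2.3) to each term of $B_1$, with $U=S_j-\mathbb ES_j$ and $h=g(\cdot+j)$. Use the second bound of (2.4) in $B_2$, and the first in $B_3$. This gives

$$|B_1|\le(\theta_1V+L)\|g\|,\qquad|B_2|\le\beta\theta_2\|g\|,\qquad|B_3|\le(1+\sigma\theta_1)\sqrt{\operatorname{Var}R}\,\|g\|.$$

Lemma 3.4 now proves (3.2). □

**Remark 3.5.** Condition (2.1) was used only through (3.6), so the theorem extends to the approximate Stein couplings of [1, 4]. Suppose that $G$, $R$ and an integer valued $\tilde D$ are square integrable, are defined jointly with $X$, and satisfy

$$\mathbb E\{(W-\mu)g(W)\}=\mathbb E\{G(g(W+\tilde D)-g(W))\}+\mathbb E\{Rg(W)\}$$

for all $g$ with bounded differences. Then (3.6) holds with $\lambda=1$ and

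$$S_j=\mathbb E^X\{G(I[0\le j<\tilde D]-I[\tilde D\le j<0])\},\qquad j\in\mathbb Z.$$

The same proof gives (3.1) and (3.2), with all sums over $\mathbb Z$ and $\beta=\sum|j||\mathbb ES_j|$. An exchangeable pair satisfying (2.2) is still needed, but only for smoothing.

Unlike (1.3), the bound (3.2) uses information about increments. Some additional information is unavoidable. The next result shows that the exponent $3/2$ in [12] cannot be improved from the variance of $S$ alone, and that even sub-Gaussian concentration of $S$ does not remove the factor $\sqrt{\log\sigma}$ in [4].

**Proposition 3.6.** *For each of the following statements, there is a sequence of exchangeable pairs, indexed by large even $n$, which satisfies it and also satisfies (1.2) with $R\equiv0$, $\lambda=1/n$ and $\sigma^2=n/4$.*

*(i) $\operatorname{Var}S=O(n^{-1})$ and $d_{\rm loc}\ge n^{-3/4}$.*

*(ii) $\mathbb E\exp\{cn(S-\mathbb ES)^2\}=O(1)$ for some $c>0$, and $d_{\rm loc}\ge n^{-1}\sqrt{\log n}$.*

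*Proof.* Let $\mu=n/2$, $A=\{\mu-1,\dots,\mu+2\}$ and $0<\eta\le n^{-3/4}$. Define $p_k$ by adding $\eta,-3\eta,3\eta,-\eta$ to the $\mathrm{Bi}(n,\frac12)$ probabilities at the four points of $A$. These probabilities are of order $n^{-1/2}$, so they stay positive. The total mass, mean and variance are unchanged.

Put $t_k=\sum_{i>k}(i-\mu)p_i\ge0$. Let $W$ have point probabilities $p_k$. Given $W=k$, let $W'$ equal $k+1$ with probability $t_k/(np_k)$, equal $k-1$ with probability $t_{k-1}/(np_k)$, and equal $k$ otherwise. For the binomial distribution, the two jump probabilities are $(n-k)/(2n)$ and $k/(2n)$. The perturbation changes them only for $k\in A$, and there by $O(\eta\sqrt n)$. So the pair is well defined for large $n$.

The pair is exchangeable by detailed balance, and (1.2) holds because $t_k-t_{k-1}=-(k-\mu)p_k$. Moreover, $\mathbb ES=\lambda\sigma^2=\frac14$ and

$$\sqrt n\,(S-\mathbb ES)=-\frac{W-\mu}{2\sqrt n}+O(\eta n)I[W\in A],\qquad\mathbb P[W\in A]=O(n^{-1/2}).$$

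Example 3.3 and the triangle inequality give $d_{\rm loc}\ge3\eta-44/n$. Taking $\eta=n^{-3/4}$ proves (i).

For (ii), take $\eta=n^{-1}\sqrt{\log n}$. The event $W\in A$ contributes $O(n^{Cc-1/2})$ to the exponential moment, for an absolute constant $C$. For small $c$ this is bounded, and so is the contribution of $W\notin A$, by Hoeffding's inequality. □

Lemma 2.1 requires $(X,X')$ itself to be exchangeable, which fails for two steps of a nonreversible chain. For jumps of size one, stationarity is enough if the drift of $S$ is controlled.

**Theorem 3.7.** *Assume (1.1), and suppose that $\mathscr L(X')=\mathscr L(X)$, $|D|\le1$ and $\mathbb E^XD=-\lambda(W-\mu)$ for some $\lambda>0$. Then, with $S=\mathbb P[D=1\mid X]$,*

$$d_\Delta\le\frac{4\operatorname{Var}S+2\lambda\sigma\sqrt{\operatorname{Var}S}+2\sigma\|\mathbb E^X(S'-S)\|_2+2\mathbb E|(S'-S)D|}{\lambda^2\sigma^4}+\frac6{\sigma^2}.\tag{3.7}$$

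*Proof.* Let $g$ be bounded. Choose $\Phi$ with $\Phi(k)-\Phi(k-1)=g(k)$ and $\mathbb E\Phi(W)=0$. Since $\Phi$ is Lipschitz with constant $\|g\|$, we have $\|\Phi(W)\|_2\le\sigma\|g\|$. Also,

$$\mathbb E^X\{\Phi(W')-\Phi(W)\}=Q_+g(W+1)-Q_-g(W)=S\Delta g(W)-\lambda(W-\mu)g(W).\tag{3.8}$$

Taking expectations gives $\mathbb E\{S\Delta g(W)\}=\lambda\mathbb E\{(W-\mu)g(W)\}$. By truncation, this extends to $g(k)=k-\mu$, so $\mathbb ES=\lambda\sigma^2$. With $U=S-\lambda\sigma^2$, it follows that $\lambda\mathcal E(g)=\mathbb E\{U\Delta g(W)\}$.

Since $U'\Phi(W')$ and $U\Phi(W)$ have the same mean,

$$\mathbb E\{U(\Phi(W')-\Phi(W))\}=-\mathbb E\{(S'-S)\Phi(W)\}-\mathbb E\{(S'-S)(\Phi(W')-\Phi(W))\}.$$

The right side is at most $\|g\|(\sigma\|\mathbb E^X(S'-S)\|_2+\mathbb E|(S'-S)D|)$ in absolute value. By (3.8), the left side equals

$$\lambda^2\sigma^2\mathcal E(g)+\mathbb E\{U^2\Delta g(W)\}-\lambda\mathbb E\{U(W-\mu)g(W)\}.$$

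The last two terms are bounded by $2\|g\|\operatorname{Var}S$ and $\lambda\sigma\|g\|\sqrt{\operatorname{Var}S}$. Solve for $\mathcal E(g)$ and apply Lemma 3.4. □

## 4. Applications

The first application uses $F=D$, the second a different antisymmetric function, and the third Theorem 3.7.

### 4.1. Hoeffding's permutation statistic

Let $(a_{ik})$ be an $n\times n$ integer matrix, let $\pi$ be a uniform random permutation, and put $W=\sum_ia_{i\pi(i)}$. Consider the numbers

$$a_{il}+a_{jk}-a_{ik}-a_{jl},\qquad i\ne j,\quad k\ne l.\tag{4.1}$$

**Theorem 4.1.** *Suppose that the numbers (4.1) are bounded in absolute value by an integer $K$, and that a proportion $q>0$ of them equal $1$. Then, with $C_K$ depending only on $K$,*

$$d_{\rm TV}\le\frac{C_K}{q\sqrt n},\qquad d_{\rm loc}\le d_\Delta\le\frac{C_K}{q^2n}.$$

**Remark 4.2.** The bound $d_{\rm loc}=O(n^{-1}\sqrt{\log n})$ of [4] assumes bounded entries. It also assumes that there are at least $\alpha_1n$ disjoint pairs of rows, each giving the value $\pm1$ in (4.1) for at least $\alpha_2n^2$ pairs of columns. These assumptions keep $q$ bounded away from zero.

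Indeed, fix columns $k,l$, and suppose that $m_{kl}$ of the disjoint pairs give $\pm1$. The differences $a_{ik}-a_{il}$ lie in an interval of length $K$. So there is an integer $x$ such that at least $m_{kl}/K$ rows have difference $x$ and at least as many have difference $x+1$. Hence at least $(m_{kl}/K)^2$ pairs of rows give $\pm1$. The average of $m_{kl}$ is of order $n$, and the claim follows from Jensen's inequality.

*Proof of Theorem 4.1.* Let $X=\pi$, and obtain $X'$ by a uniform random transposition. Then (2.1) holds with $F=D$, $\lambda=2/(n-1)$ and $R\equiv0$. Also $\mathbb P[D=1]=q$, and $S_j=0$ for $j\ge K$.

Each of $S_0,\dots,S_{K-1},Q_+,Q_-$ is an average, over the $\binom n2$ pairs of rows, of a term in $[0,K]$ which depends on $\pi$ only through its values at that pair. A transposition affects at most $2n-3$ terms, so it changes the average by at most $4K/n$. The Doob martingale obtained by revealing $\pi(1),\pi(2),\dots$ therefore has increments bounded by $4K/n$, and each variance is at most $16K^2/n$. Thus

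$$V\le\frac{4K^2}{\sqrt n},\qquad L\le\frac{4K^2}n,\qquad\theta_1\le\frac{8K}{q\sqrt n},\qquad\theta_2\le\frac{72K^2}{q^2n}.$$

Since the $S_j$ are nonnegative, $\lambda\sigma^2=\sum_j\mathbb ES_j\ge q$ and $\beta\le K\lambda\sigma^2$. Now apply Theorem 3.1. □

### 4.2. Functions of independent random variables

Let $X=(X_1,\dots,X_n)$ have independent coordinates. For $z=(i,y)$, let $x^z$ be $x$ with its $i$th coordinate replaced by $y$, and put $\nabla_zf(x)=f(x^z)-f(x)$. We write $\int\cdots dz$ for summation over $i$ together with integration of $y$ against $\mathscr L(X_i)$. Define

$$A_zf(x)=\int|\nabla_z\nabla_{z'}f(x)|\,dz',\qquad\Lambda=\int\mathbb E(A_zw(X))^2\,dz,\qquad N=\int\mathbb P[\nabla_zw(X)=1]\,dz.$$

**Theorem 4.3.** *Let $w$ be integer valued, with $|\nabla_zw|\le K$ for an integer $K$ and all $z$. Suppose that $N>0$, and put $\alpha=\Lambda/N$. Then $N/\alpha\le\sigma^2\le\Lambda/2$ and*

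$$d_{\rm TV}\le\frac{K^{3/2}\alpha^2}\sigma+\frac2{\sigma^2},\qquad d_{\rm loc}\le d_\Delta\le\frac{6K^{3/2}\alpha^2}{\sigma^2}.$$

This is a local limit analogue of the normal approximation bounds of Chatterjee [6] and of the second order Poincaré inequalities of Last, Peccati and Schulte [10]. The use of the semigroup below follows [10]; see [7] for the corresponding calculus on product spaces.

*Proof.* Obtain $X'$ by resampling a uniformly chosen coordinate, so that $q=N/n$. If $z$ and $z'$ refer to the same coordinate, then $\nabla_z\nabla_{z'}=-\nabla_z$. Hence $A_zw\ge|\nabla_zw|$, and $\Lambda\ge n\mathbb ED^2\ge2N$. In particular, $\alpha\ge2$.

We first construct $F$. Let $E_i$ integrate out the $i$th coordinate, and put

$$P_t=\prod_i\big(e^{-t}\,\mathrm{Id}+(1-e^{-t})E_i\big),\qquad v=\int_0^\infty(P_tw-\mu)\,dt.$$

The integral converges, since $|P_tw-\mu|\le nKe^{-t}$. The generator of $P_t$ is $\sum_i(E_i-\mathrm{Id})=\int\nabla_z\,dz$, so $\int\nabla_zv\,dz=-(w-\mu)$. Thus (2.1) holds with $F=v(X')-v(X)$, $\lambda=1/n$ and $R\equiv0$.

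Let superscripts on $P_t$ indicate omitted factors. For $z=(i,y)$, we have $\nabla_zP_t=e^{-t}P_t^{(i)}\nabla_z$, and so $|\nabla_zv|\le K$. If $z'$ refers to a coordinate $i'\ne i$, then

$$|\nabla_z\nabla_{z'}P_tw|\le e^{-2t}P_t^{(i,i')}|\nabla_z\nabla_{z'}w|\le e^{-t}P_t^{(i)}|\nabla_z\nabla_{z'}w|.$$

The inequality between the outer terms also holds for $i'=i$. Integrate over $z'$ and $t$. Since $P_t^{(i)}$ is a contraction in $L^2$, we obtain

$$\|A_zv(X)\|_2\le\|A_zw(X)\|_2.\tag{4.2}$$

Now $nS_j=\int\nabla_{z'}v\,I[\nabla_{z'}w>j]\,dz'$, which vanishes for $j\ge K$, and $nQ_\pm=\int I[\nabla_{z'}w=\pm1]\,dz'$. For integers $a$ and $b$, both $\sum_j|I[a>j]-I[b>j]|$ and $\sum_{j=\pm1}|I[a=j]-I[b=j]|$ are at most $|a-b|$. Therefore

$$n\sum_j|\nabla_zS_j|\le K(A_zv+A_zw),\qquad n|\nabla_zQ_+|+n|\nabla_zQ_-|\le A_zw.\tag{4.3}$$

The Efron–Stein inequality states that $\operatorname{Var}f(X)\le\frac12\int\mathbb E(\nabla_zf(X))^2dz$. It gives $\sigma^2\le\Lambda/2$. Also, for finitely many functions $f_j$, the Cauchy–Schwarz inequality gives

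$$\Big(\sum_j\delta(f_j)\Big)^2\le\frac1N\int\mathbb E\Big(\sum_j|\nabla_zf_j(X)|\Big)^2dz.$$

Combining these two inequalities with (4.2) and (4.3), we find that

$$nV\le K^{3/2}\sqrt{2\alpha N},\qquad nL\le2K\sqrt\alpha,\qquad\theta_1\le\sqrt{\frac\alpha N},\qquad\theta_2\le\frac{\alpha+\sqrt\alpha}N\le\frac{2\alpha}N.$$

Since $|F|\le K$, we also have $n\beta\le\frac14Kn\mathbb ED^2\le\frac14K\alpha N$. By (2.4), $\sigma^2\ge\theta_1^{-2}\ge N/\alpha$. Theorem 3.1 now yields

$$d_{\rm TV}\le\frac{\sqrt2K^{3/2}\alpha+K\alpha^2/4}\sigma+\frac2{\sigma^2},\qquad d_\Delta\le\frac{2\sqrt2K^{3/2}\alpha+4K\sqrt\alpha+K\alpha^2+6}{\sigma^2}.$$

The stated bounds follow from $K\ge1$ and $\alpha\ge2$. □

**Corollary 4.4.** *Fix an integer $d\ge0$ and numbers $c,r>0$. Let $W$ be the number of vertices of degree $d$ in either of the following graphs:*

*(i) the Erdős–Rényi graph $G(n,p)$, with $np\to c$;*

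*(ii) the graph on $n$ independent uniform points of the torus $[0,\sqrt n)^2$, in which points at distance at most $r$ are joined.*

*Then $\sigma^2\asymp n$, $d_{\rm TV}=O(n^{-1/2})$ and $d_{\rm loc}\le d_\Delta=O(n^{-1})$. The same holds for $n-W$, the statistic considered in [1].*

*Proof.* Replacing $w$ by $n-w$ does not change $K$, $\Lambda$ or $N$. It is therefore enough to show that $K=O(1)$, $\Lambda=O(n)$ and $\liminf N/n>0$.

(i) The coordinates are the edge indicators, and we can take $K=2$. Let $z=(e,y)$ with $e=\{a,b\}$. Let $d_a$ and $d_b$ be the degrees of $a$ and $b$, not counting $e$. They are independent $\mathrm{Bi}(n-2,p)$ variables, independent of $X_e$.

For $z'=(e',y')$, the difference $\nabla_z\nabla_{z'}w$ is at most $2$ in absolute value. It vanishes if $y=x_e$, if $e'$ is disjoint from $e$, or if $e'\ne e$ and $y'=x_{e'}$. Hence

$$A_zw\le I[y\ne x_e]\,(2+2d_a+2d_b+4np),$$

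and $\Lambda=O(n^2p)=O(n)$. If $d_a=d$ and $d_b=d+1$, deleting $e$ increases $W$ by exactly one. Thus

$$N\ge\binom n2p(1-p)\,\mathbb P[d_a=d]\,\mathbb P[d_b=d+1]\asymp n.$$

(ii) Let $z=(i,y)$, and let $\chi$ be the configuration of the points other than $x_i$. Then $\nabla_zw=a(y,\chi)-a(x_i,\chi)$, where $a(y,\chi)$ is the change in the count when $y$ is added to $\chi$. This change depends only on the points within distance $2r$ of $y$.

A disc of radius $r$ consists of six sectors of diameter $r$, and each sector contains at most $d+1$ points of degree at most $d$. Hence $|a|\le6d+7$, and we can take $K=12d+14$. Let $B$ be the union of the discs of radius $2r$ about $x_i$ and $y$. For $z'=(i',y')$ with $i'\ne i$, the difference $\nabla_z\nabla_{z'}w$ vanishes unless $x_{i'}\in B$ or $y'\in B$. So

$$A_zw\le K+2K\big(\#(\chi\cap B)+8\pi r^2\big),$$

and $\Lambda=O(n)$.

To bound $N$, suppose that the two discs forming $B$ are disjoint, and that the points of $\chi$ in $B$ are exactly the following:

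- $d+2$ points within $r/2$ of $x_i$;
- $d$ points within $r/10$ of $y+(0.8r,0)$;
- $d+2$ points within $r/10$ of $y+(1.3r,0)$.

Every neighbor of $x_i$ or $y$ then already has degree greater than $d$ in $\chi$. The point $x_i$ has $d+2$ neighbors and $y$ has $d$. Thus $a(x_i,\chi)=0$ and $a(y,\chi)=1$. By the Poisson limit for multinomial counts, the probability of this arrangement tends to a positive constant. Hence $\liminf N/n>0$. □

### 4.3. The anti-voter model

Consider an $r$-regular graph on $n$ vertices, each carrying a spin $\xi_i\in\{-1,1\}$. In one step, a uniformly chosen vertex takes the spin opposite to that of a uniformly chosen neighbor. Let $X=\xi$ be stationary for this chain, and let $W$ be the number of positive spins. We assume that $\sigma>0$.

Let $P$ be the adjacency matrix divided by $r$, and put

$$H=\mathrm{Id}+P,\qquad T=\xi^\top P\xi,\qquad\tau^2=\operatorname{Var}T.$$

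In the notation of [12], $T=Q/r$. Let $\kappa\ge0$ be the smallest eigenvalue of $H$.

**Theorem 4.5.** *On every regular graph,*

$$d_{\rm loc}\le d_\Delta\le\frac{\tau^2}{4\sigma^4}+\frac{20}{\sigma^2}.\tag{4.4}$$

*If $\kappa>0$, then $\kappa n/8\le\sigma^2\le n/4$ and $\tau^2\le8n/(r\kappa^2)$, so that*

$$d_{\rm loc}\le d_\Delta\le\frac1n\Big(\frac{128}{r\kappa^4}+\frac{160}\kappa\Big).\tag{4.5}$$

**Remark 4.6.** With $\varepsilon=\tau/\sigma^2+1/\sigma$, Theorem 4.5 of [12] gives $d_{\rm TV}=O(\varepsilon)$ and $d_{\rm loc}=O(\varepsilon^{3/2})$, while (4.4) is $O(\varepsilon^2)$.

If $\kappa$ is bounded away from zero and the stationary law is unique, the order $n^{-1}$ in (4.5) is exact. Indeed, $\mathscr L(W)$ is then symmetric about $\mu=n/2$. On the other hand, for bounded $x=(k-\mu)/\sqrt\nu$, Stirling's formula gives

$$\mathrm{TP}(\mu,\sigma^2)\{k\}=\frac{e^{-x^2/2}}{\sqrt{2\pi\nu}}\Big(1+\frac{x^3-3x}{6\sqrt\nu}+O(\nu^{-1})\Big).$$

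Comparing $k$ and $n-k$, with $x$ close to $1$, shows that $\liminf n\,d_{\rm loc}>0$.

*Proof of Theorem 4.5.* Let $X'$ be the next state of the chain. If vertex $i$ is chosen, its spin flips with probability $c_i=\frac12\xi_i(H\xi)_i\in[0,1]$. Let $\partial_if$ be the change in $f$ caused by this flip, and put

$$\mathcal Gf=\sum_ic_i\,\partial_if=n\,\mathbb E^X\{f(X')-f(X)\}.$$

Stationarity, applied to the product $f\tilde f$, gives

$$-\mathbb E\{f\,\mathcal G\tilde f+\tilde f\,\mathcal Gf\}=\mathbb E\sum_ic_i\,\partial_if\,\partial_i\tilde f.\tag{4.6}$$

Since $\mathcal G\xi_i=-(H\xi)_i$, we have $\mathcal GW=-2(W-n/2)$. So Theorem 3.7 applies, with $\mu=n/2$ and $\lambda=2/n$. Using $\mathbb E|D|=2\mathbb ES=2\lambda\sigma^2$, we find that

$$S=\frac1{2n}\sum_ic_i(1-\xi_i)=\frac\lambda8\big(n-4(W-\mu)+T\big),\qquad\mathbb E\sum_ic_i=n\mathbb E|D|=4\sigma^2.\tag{4.7}$$

The main step is to bound the drift $\mathcal GT$. For a symmetric matrix $B$ with zero diagonal, put $T_B=\xi^\top B\xi-\mathbb E\,\xi^\top B\xi$. Let $\mathcal AB$ be the matrix $HB+BH$ with its diagonal replaced by zero. Then

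$$\partial_iT_B=-4\xi_i(B\xi)_i,\qquad\mathcal GT_B=-\xi^\top(HB+BH)\xi=-T_{\mathcal AB}.\tag{4.8}$$

The last equality holds because its two sides differ by a constant and both have mean zero.

The operator $\mathcal A$ increases the largest absolute row sum by a factor of at most $4$. Hence the functions $f_k=\mathcal G^kT_P=(-1)^kT_{\mathcal A^kP}$ satisfy $\|f_k\|_2\le4^kn$ and $|\partial_if_k|\le4^{k+1}$. Applying (4.6) to $f_k$ and $f_{k+1}$, and using (4.7), we get

$$\|f_{k+1}\|_2^2\le\|f_k\|_2\|f_{k+2}\|_2+16^{k+2}\sigma^2.$$

Put $y_k=32^{-k}\|f_k\|_2^2$, so that $y_k\to0$. By the arithmetic–geometric mean inequality,

$$y_{k+1}-y_k\le y_{k+2}-y_{k+1}+16\cdot2^{-k}\sigma^2.$$

Summing over $k\ge0$ gives $y_1\le y_0+32\sigma^2$. Since $y_0=\tau^2$, we conclude that $\|\mathcal GT\|_2\le6\tau+32\sigma$.

It now follows from (4.7) and (4.8) that

$$\sqrt{\operatorname{Var}S}\le\frac\lambda8(4\sigma+\tau),\qquad\|\mathbb E^X(S'-S)\|_2\le\frac{\lambda^2}{16}(40\sigma+6\tau),\qquad|S'-S|\le\lambda.$$

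The last bound gives $\mathbb E|(S'-S)D|\le2\lambda^2\sigma^2$. Substituting in (3.7), we obtain

$$d_\Delta\le\sigma^{-4}\big(17\sigma^2+\tfrac32\sigma\tau+\tfrac1{16}\tau^2\big).$$

As $\frac32\sigma\tau\le3\sigma^2+\frac3{16}\tau^2$, this proves (4.4).

Now let $\kappa>0$. The sum $\sum_ic_i=\frac12\xi^\top H\xi$ lies between $\kappa n/2$ and $n$, so the bounds on $\sigma^2$ follow from (4.7).

Let $\gamma_1$ be the largest eigenvalue of $\mathbb E\xi\xi^\top$, with unit eigenvector $u$. Taking $f=\tilde f=u^\top\xi$ in (4.6) gives

$$2\gamma_1\,u^\top Hu=4\,\mathbb E\sum_ic_iu_i^2\le4.$$

Hence $\gamma_1\le2/\kappa$.

Similarly, equip the symmetric matrices with zero diagonal with the inner product $\langle B,\tilde B\rangle=\operatorname{tr}(B\tilde B)$. Let $\gamma_2$ be the largest eigenvalue of the bilinear form $\mathbb E\{T_BT_{\tilde B}\}$, and let $B$ be a corresponding unit eigenvector. By (4.6) and (4.8),

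$$2\gamma_2\langle B,\mathcal AB\rangle=16\,\mathbb E\sum_ic_i(B\xi)_i^2\le16\gamma_1.$$

Since $\langle B,\mathcal AB\rangle=2\operatorname{tr}(BHB)\ge2\kappa$, we have $\gamma_2\le8/\kappa^2$. Therefore $\tau^2\le\gamma_2\operatorname{tr}P^2\le8n/(r\kappa^2)$, and (4.5) follows from (4.4). □
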